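\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{thmMain}{Theorem \ref{Main}}
\newtheorem*{thmFactors}{Theorem \ref{Factors}}
\newtheorem*{thmExample}{Theorem \ref{Example}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ns}{\varnothing}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\sys}[2]{(#1,#2)}

\begin{document}

\title[Shadowing and extensions of equal entropy]{Shadowing, shifts of finite type and extensions of equal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous map on a compact metric space $X$. We prove that $f$ has shadowing if and only if $\sys{f}{X}$ is a factor, by a map which lifts pseudo-orbits exactly, of an inverse limit of shifts of finite type which has surjective bonding maps and the same topological entropy as $f$. This strengthens theorems of Good and Meddaugh and of Peng, in which pseudo-orbits are lifted approximately and entropy is not controlled. We also characterize the metric factors of systems with shadowing, and show that the entropy of an entropy-expansive map with shadowing is the logarithm of an algebraic integer. Finally, we show that metrizability is necessary: there is a mixing homeomorphism with shadowing, on a continuum of weight $\aleph_1$, which is not a factor of any totally disconnected system with shadowing.
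\end{abstract}

\maketitle

\section{Introduction}

A symbolic extension of a dynamical system is most useful when it is not much larger than the system itself. The model result is due to Bowen \cite{bowen-markov,bowen-minimal}: a basic set of an Axiom A diffeomorphism is a finite-to-one factor of a shift of finite type, so that the two have the same entropy. For an arbitrary compact metric system, Downarowicz and Huczek \cite{DH} construct a zero-dimensional extension which preserves entropy, but in that generality no finite type structure can be expected.

Between these two settings lie the systems with shadowing, in which every sufficiently accurate pseudo-orbit stays close to a true orbit. Walters \cite{walters} identified the shifts of finite type as the shift spaces with this property. Good and Meddaugh \cite{GM} showed that the totally disconnected compact Hausdorff systems with shadowing are the inverse limits of shifts of finite type which satisfy the Mittag-Leffler condition. They also showed that a compact metric system with shadowing is a factor of the limit of a sequence of shifts of finite type, by a map which \emph{almost lifts pseudo-orbits}: accurate pseudo-orbits in the factor are close to images of accurate pseudo-orbits in the extension. Theorem 28 of their 2017 preprint presents this as a characterization of shadowing, although the bonding maps constructed there need not be surjective. The characterization was completed by Peng \cite{peng}, who obtained surjective bonding maps, and hence an extension which itself has shadowing. To our knowledge this is the strongest previous result.

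\medskip

These theorems place no bound on the entropy of the extension. Their proofs use all of the pseudo-orbit patterns at each scale, and a single orbit may follow exponentially many such patterns. In this paper we show that no entropy need be added, and that pseudo-orbits can at the same time be lifted without error.

\begin{thmMain}
Let $X$ be a compact metric space. A map $f:X\to X$ has shadowing if and only if there are an inverse sequence of shifts of finite type with surjective bonding maps, with limit $\sys{\sigma^*}{Z}$, and a factor map $\phi:Z\to X$ such that $h(\sigma^*)=h(f)$ and $\phi$ lifts pseudo-orbits.
\end{thmMain}

No expansivity, transitivity or surjectivity is assumed. Exact lifting is strictly stronger than almost lifting, and can fail even for the coding given by a Markov partition. For the doubling map of the circle, the sequence $t,-t,t,-t,\dots$ is an accurate pseudo-orbit when $t>0$ is small, but the binary expansions of its terms begin alternately with $00$ and $11$.

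The statement about entropy holds for a larger class of systems, which we can describe intrinsically. An \emph{$\epsilon$-model} of a system is, roughly, a sofic shift whose symbols are points of the space and whose sequences match the orbits up to a uniform error $\epsilon$ (Definition \ref{Model}).

\begin{thmFactors}
For a map $f$ on a compact metric space $X$, the following are equivalent.
\begin{enumerate}
\item $\sys{f}{X}$ is a factor of a compact Hausdorff system with shadowing.
\item $\sys{f}{X}$ has an $\epsilon$-model for every $\epsilon>0$.
\item $\sys{f}{X}$ is a factor of the limit $\sys{\sigma^*}{Z}$ of an inverse sequence of shifts of finite type with surjective bonding maps, where $h(\sigma^*)=h(f)$.
\end{enumerate}
\end{thmFactors}

Along the way we find that if such a map is entropy-expansive, then $e^{h(f)}$ is an algebraic integer (Corollary \ref{Algebraic}).

The totally disconnected theorem of \cite{GM} needs no metric, so one may ask whether the extension theorem does. Peng \cite{peng} shows that every compact Hausdorff system with shadowing is an inverse limit of metric ones. It is therefore reached from shifts of finite type by a limit, a factor and a further limit. We show that the third step is needed, already at the least uncountable weight and with no additional set-theoretic hypothesis.

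\begin{thmExample}
There is a topologically mixing homeomorphism with shadowing, on a compact connected Hausdorff space of weight $\aleph_1$, which is not a factor of any totally disconnected compact Hausdorff system with shadowing. In particular, it is not a factor of the limit of any Mittag-Leffler inverse system of shifts of finite type.
\end{thmExample}

Several of our tools have earlier sources. The graph of pseudo-orbit patterns is from \cite{GM}, and the device of stacking approximations as the rows of an array, so that bonding maps are onto, is from \cite{peng}. Lemma \ref{Selection} is a form of the cross-section theorem of automata theory \cite{eilenberg}; compare \cite{MPW}. Lemma \ref{UpperBound} is a counting argument of Bowen \cite{bowen-unique}. The main new step in the metric case, Lemma \ref{NoDiamonds}, is an approximate analogue of the fact that an entropy-preserving code on an irreducible shift of finite type has no diamonds \cite[Section 8.1]{LM}. Pairs of nearby pseudo-orbits with common ends are also used, to build small horseshoes, in \cite{ACCV,kawaguchi}.

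\medskip

Section \ref{prelim} collects definitions and facts about regular languages. In Section \ref{models} we show that models can be chosen with entropy at most $h(f)$ (Theorem \ref{SmallModels}). In Section \ref{metric} we assemble these models into an inverse limit and prove Theorems \ref{Factors} and \ref{Main}. Section \ref{nonmetric} contains the non-metrizable example.

\section{Preliminaries and Definitions}\label{prelim}

A \emph{system} $\sys{f}{X}$ is a continuous map $f$ from a nonempty compact Hausdorff space $X$ to itself. A \emph{factor map} is a continuous surjection which commutes with the dynamics. Sequences are indexed by $\omega=\{0,1,2,\dots\}$ unless we say otherwise.

\begin{dfn}
Let $\mathcal U$ and $\mathcal V$ be finite open covers of $X$. A sequence $\seq{x_i}$ is a \emph{$\mathcal V$-pseudo-orbit} if each pair $f(x_i),x_{i+1}$ lies in a member of $\mathcal V$. It is \emph{$\mathcal U$-shadowed} by $z$ if each pair $f^i(z),x_i$ lies in a member of $\mathcal U$. The map $f$ has \emph{shadowing} if every $\mathcal U$ has a \emph{witness}, that is, a cover $\mathcal V$ all of whose pseudo-orbits are $\mathcal U$-shadowed.
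\end{dfn}

Any finite open cover refining a witness is a witness. For metric $X$ the definition agrees with the usual one \cite{GM}: for each $\epsilon>0$ there is $\delta>0$ such that for every \emph{$\delta$-pseudo-orbit}, meaning that $d(f(x_i),x_{i+1})<\delta$ for all $i$, some $z$ satisfies $d(f^i(z),x_i)<\epsilon$ for all $i$.

\begin{dfn}[\cite{GM}]
A factor map $\phi:Z\to X$ between compact metric systems \emph{lifts pseudo-orbits} if for each $\eta>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit in $X$ equals $\seq{\phi(y_i)}$ for some $\eta$-pseudo-orbit $\seq{y_i}$ in $Z$.
\end{dfn}

All graphs are finite and directed. A \emph{path} is a word in the vertices in which each letter is joined by an edge to the next. Its \emph{length} is its number of letters, and its \emph{ends} are the ordered pair of its first and last letters. The one-sided infinite paths of a graph, under the shift map $\sigma$, form a \emph{1-step shift of finite type}, and every shift of finite type is conjugate to one of these. The map induced on an inverse limit of shifts is denoted by $\sigma^*$. An inverse system is \emph{Mittag-Leffler} if, in each of its terms, the images of the later terms are eventually constant. This holds in particular when the bonding maps are surjective.

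\begin{theorem}[\cite{walters,GM}]\label{Known}
Shifts of finite type have shadowing. The limit of a Mittag-Leffler inverse system of systems with shadowing has shadowing. The image of a system with shadowing under a factor map which lifts pseudo-orbits has shadowing.
\end{theorem}

Suppose that $X$ is metric. For finite or infinite sequences $u,v$ in $X$ of equal length, put $d(u,v)=\sup_i d(u_i,v_i)$. We say that $u$ is \emph{within $r$} of $v$ if $d(u,v)\le r$, and that a set of sequences is \emph{$r$-separated} if distinct members are at distance greater than $r$. Write $o(x)=\seq{f^i(x)}$, and call the finite initial segments of such sequences \emph{orbit segments}. If $s_n(r)$ is the greatest size of an $r$-separated set of orbit segments of length $n$, the \emph{topological entropy} $h(f)$ is given by
\[h(f,r)=\limsup_n\tfrac1n\log s_n(r),\qquad h(f)=\sup_{r>0}h(f,r).\]
Entropy does not increase under factor maps. The entropy of the limit of an inverse sequence with surjective bonding maps is the supremum of the entropies of its terms, and the entropy of a shift space is the exponential growth rate of its number of words.

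\begin{dfn}
A \emph{sofic language} over a finite alphabet $A$ is a nonempty regular language $L$ which contains all subwords (blocks of consecutive letters) of its words. We write $\Sigma(L)$ for the set of sequences in $A^\omega$ whose finite subwords all lie in $L$, and
\[h(L)=\limsup_n\tfrac1n\log\max\{1,|L\cap A^n|\}.\]
\end{dfn}

The set $P(G)$ of paths of a graph $G$, including the empty path, is a sofic language. By the closure properties of regular languages \cite{eilenberg}, sofic languages are closed under finite unions, intersections and concatenations, and under images and preimages by letter-to-letter maps $\theta$. Counting words gives
\[h(L\cup L'),\ h(LL')\le\max\{h(L),h(L')\},\qquad h(\theta(L))\le h(L).\]
If $A\subseteq X$, then the words over $A$ which are within $r$ of a word of $L$ form a sofic language, as one sees by using the alphabet $\{(a,b)\in A^2:d(a,b)\le r\}$.

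We use two consequences of K\"onig's lemma without further comment. First, $\theta(\Sigma(L))=\Sigma(\theta(L))$. Second, if each initial segment of a sequence is within $r$ of a word of $L$, then the sequence is within $r$ of a member of $\Sigma(L)$.

Take a deterministic finite automaton recognizing a sofic language $L$, and keep only its reachable accepting states. This leaves a finite set $Q$ of states, an initial state, and a partial transition function $(q,a)\mapsto q\cdot a$. We call this an \emph{automaton for $L$}. Since $L$ is closed under subwords, every word of $L$ can be read from the initial state, and any word which can be read from some state lies in $L$.

Now let $G$ have as vertices the pairs $(q,a)$ for which $q\cdot a$ is defined, with edges $(q,a)\to(q\cdot a,b)$, and let $p(q,a)=a$. Then $p$ maps $P(G)$ onto $L$ and is at most $|Q|$-to-one, so $h(P(G))=h(L)$. We call $(G,p)$ a \emph{presentation} of $L$.

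\begin{lemma}\label{LeastPaths}
Let $\approx$ be a relation on the vertices of a graph $G$. Call paths $u,v$ \emph{parallel} if they have the same length and ends and $u_i\approx v_i$ for all $i$. If this is an equivalence relation on paths, then some sofic language $M\subseteq P(G)$ contains exactly one path from each class.
\end{lemma}

\begin{proof}
Order the vertices, and let $M$ consist of the lexicographically least path of each class. The parallel pairs $(u,v)$ with $v<u$ form a regular language over the alphabet of pairs of vertices. Its first projection is $P(G)\setminus M$, so $M$ is regular. If a subword of a path $u$ is parallel to a smaller path, then substituting the latter gives a smaller path parallel to $u$. Hence $M$ is closed under subwords.
\end{proof}

\begin{lemma}\label{Selection}
Let $J$ be a sofic language and $\theta$ a letter-to-letter map. There is a sofic language $J'\subseteq J$ with $\theta(J')=\theta(J)$ and $h(J')\le h(\theta(J))$.
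\end{lemma}

\begin{proof}
Take a presentation $(G,p)$ of $J$, with $m$ vertices say. Apply Lemma \ref{LeastPaths} to the relation $\theta p(a)=\theta p(b)$. The map $\theta p:M\to\theta(J)$ is onto, and each nonempty word has at most $m^2$ preimages. Put $J'=p(M)$.
\end{proof}

\section{Approximating orbits without adding entropy}\label{models}

Throughout this section and the next, $X$ is a compact metric space, $f:X\to X$ is continuous, and $h=h(f)$.

\begin{dfn}\label{Model}
An \emph{$\epsilon$-model} of $\sys{f}{X}$ is a sofic language $L$ over a finite subset of $X$ such that every word of $L$ is within $\epsilon$ of an orbit segment, and every orbit segment is within $\epsilon$ of a word of $L$.
\end{dfn}

\begin{lemma}\label{ModelsExist}
If $\sys{f}{X}$ is a factor of a compact Hausdorff system with shadowing, then it has an $\epsilon$-model for every $\epsilon>0$.
\end{lemma}

\begin{proof}
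Let $\pi:\sys{g}{Y}\to\sys{f}{X}$ be the factor map. Take a finite open cover $\mathcal U$ of $Y$ whose members have images of diameter at most $\epsilon/2$, and a witness $\mathcal V$ which refines $\mathcal U$ and consists of nonempty sets. Let $G$ be the graph on $\mathcal V$ with an edge $V\to V'$ when $g(V)\cap V'\ne\ns$. Choose $p(V)\in\pi(V)$ for each $V$, and let $L=p(P(G))$.

Every orbit of $g$ follows an infinite path, so every orbit segment of $f$ is within $\epsilon/2$ of a word of $L$. Conversely, any path extends to an infinite path $\seq{V_i}$, and points $y_i\in V_i\cap g^{-1}(V_{i+1})$ form a $\mathcal V$-pseudo-orbit. If this is $\mathcal U$-shadowed by $y$, then $o(\pi(y))$ is within $\epsilon$ of $\seq{p(V_i)}$.
\end{proof}

We wish to thin out a model until its entropy is at most $h$. Cutting paths into long blocks and keeping a spanning set of blocks achieves this up to an arbitrarily small error. The error is harmless unless all of the entropy of $f$ is already visible at the scale in question. In that case we show that closeness of paths with common ends is an equivalence relation, so that Lemma \ref{LeastPaths} applies instead.

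For the next two lemmas, suppose that $h<\infty$ and fix $\rho>0$. Let $H$ be a strongly connected graph with $m$ vertices and at least one edge. Let $p$ label its vertices by points of $X$ in such a way that $p(u)$ is within $\rho$ of an orbit segment for every path $u$. Let $P_n$ be the set of paths of length $n$, with the pseudometric $d(u,v)=d(p(u),p(v))$. For any vertices $a,b$ there is a \emph{connecting word} $t$, possibly empty and of length at most $m$, such that $atb$ is a path.

\begin{lemma}\label{UpperBound}
For $n\ge1$, every $2\rho$-separated subset of $P_n$ has at most $De^{nh}$ elements, where $D=m^2e^{mh}$.
\end{lemma}

\begin{proof}
There are finitely many labels, so there is $\gamma>0$ such that labels more than $2\rho$ apart are more than $2\rho+\gamma$ apart. Passing to nearby orbit segments shows that a $2\rho$-separated set of paths of length $l$ has at most $s_l(\gamma)$ elements.

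Let $E\subseteq P_n$ be $2\rho$-separated and nonempty. Choose $E'\subseteq E$ with common ends and $|E'|\ge|E|/m^2$, and a word $t$ connecting the last vertex to the first. The paths $e_1te_2t\cdots e_kt$ with $e_i\in E'$ are $2\rho$-separated, so $|E'|^k\le s_{k(n+|t|)}(\gamma)$. Letting $k\to\infty$ gives $|E'|\le e^{(n+m)h}$.
\end{proof}

Let $c_n$ be the least number of sets of diameter at most $24\rho$ needed to cover $P_n$.

\begin{lemma}\label{NoDiamonds}
Suppose that $m^2c_n>e^{nh}$ for all $n\ge1$. If paths $u$ and $v$ have the same length and ends and $d(u,v)\le4\rho$, then $d(u,v)\le2\rho$.
\end{lemma}

\begin{proof}
Suppose that $2\rho<d(u,v)\le4\rho$. After appending the same connecting word to both, we may assume that all concatenations of $u$ and $v$ are paths. Fix $k$ with $2^{-k}D\le1/(2m^2)$, and let $b=u^k$. The $2^k$ paths in $\{u,v\}^k$ are $2\rho$-separated, have the same ends as $b$, and are within $4\rho$ of $b$.

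Let $S_n$ be the set of paths in $P_n$ which contain $b$ as a subword. Let $F_n$ be the set of paths in $P_n$ at distance greater than $2\rho$ from every member of $S_n$. We first show that $F_n$ is large.

Take a maximal $10\rho$-separated subset $S'$ of $S_n$. In each of its members fix one occurrence of $b$, and replace it in turn by each element of $\{u,v\}^k$. Two paths obtained from the same member are more than $2\rho$ apart. Two obtained from different members are more than $10\rho-8\rho=2\rho$ apart. By Lemma \ref{UpperBound},
\[|S'|\le2^{-k}De^{nh}\le e^{nh}/(2m^2).\]
Every path in $P_n\setminus F_n$ is within $12\rho$ of a member of $S'$. So, if $F'$ is a maximal $2\rho$-separated subset of $F_n$, then $c_n\le|S'|+|F'|$, and the hypothesis gives $|F'|\ge e^{nh}/(2m^2)$. Thus for every $n\ge1$ there is a $2\rho$-separated set $E_n\subseteq F_n$ of paths with common ends such that
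\[|E_n|\ge e^{nh}/(2m^4).\]

Now let $\ell=|b|+2m$, let $N\ge1$, and put $n=(N+1)\ell$. For each $j\in\{\ell,2\ell,\dots,N\ell\}$ consider the paths
\[w\,t_j\,b\,t'_j\,w'\qquad(w\in E_j,\ w'\in E_{n-j}),\]
where the connecting words $t_j,t'_j$ depend only on $j$. Extend each of them on the right to a path of length $n+\ell$, and call the results \emph{$j$-paths}. For fixed $j$, distinct pairs $(w,w')$ give paths more than $2\rho$ apart. If $j<j'$, then the initial segment of length $j'$ of a $j$-path lies in $S_{j'}$, whereas that of a $j'$-path lies in $F_{j'}$. These paths too are therefore more than $2\rho$ apart. Lemma \ref{UpperBound} gives
\[\frac{Ne^{nh}}{4m^8}\le De^{(n+\ell)h},\]
which is false for large $N$.
\end{proof}

\begin{theorem}\label{SmallModels}
If $\sys{f}{X}$ has a $\rho$-model, then it has a $25\rho$-model $L$ with $h(L)\le h(f)$.
\end{theorem}

\begin{proof}
We may assume that $h<\infty$. Let $(G,p)$ be a presentation of the given model. We claim that for each strongly connected component $H$ of $G$ there is a sofic language $K_H\subseteq P(H)$ with $h(K_H)\le h$, such that every path of $H$ is within $24\rho$ of a member of $K_H$ with the same ends. If $H$ is a single vertex without a loop, take $K_H=P(H)$. Otherwise we use the notation above, and there are two cases.

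Suppose that $m^2c_N\le e^{Nh}$ for some $N\ge1$. Cover $P_N$ by $c_N$ sets of diameter at most $24\rho$, and from each set choose one path for each pair of ends which occurs in it. The set $W$ of chosen paths has at most $e^{Nh}$ elements. Let $K_H$ consist of all subwords of paths of $H$ of the form $w_1\cdots w_kw$, where $k\ge0$, $w_i\in W$ and $|w|<N$. This is a sofic language. Apart from fewer than $N$ letters at either end, a word of length $n$ in $K_H$ is a concatenation of at most $n/N$ members of $W$, so $h(K_H)\le h$. Given a path of $H$, cut it into blocks of length $N$ and a shorter remainder, and replace each block by a member of $W$ which has the same ends and is within $24\rho$ of it. This gives the required member of $K_H$.

Suppose instead that $m^2c_n>e^{nh}$ for all $n\ge1$. Let $a\approx b$ mean $d(p(a),p(b))\le2\rho$. By the triangle inequality and Lemma \ref{NoDiamonds}, being parallel is an equivalence relation on the paths of $H$. Let $K_H$ be the language given by Lemma \ref{LeastPaths}. Its members with a given length and given ends are $2\rho$-separated, so $h(K_H)\le h$ by Lemma \ref{UpperBound}. This proves the claim.

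Let $r$ be the number of components, and let $K=P(G)\cap\big(\bigcup_HK_H\big)^r$, where the power denotes concatenation. Then $K$ is sofic and $h(K)\le h$. A path of $G$ never returns to a component it has left, so it is a concatenation of at most $r$ paths, each lying in one component. Replacing these as in the claim gives a member of $K$ within $24\rho$ of the original path. Hence $L=p(K)$ is a $25\rho$-model.
\end{proof}

Bowen \cite{bowen-expansive} proved that an entropy-expansive map satisfies $h(f)=h(f,\epsilon)$ for some $\epsilon>0$. The following therefore applies to every entropy-expansive map with shadowing.

\begin{corollary}\label{Algebraic}
Suppose that $\sys{f}{X}$ is a factor of a system with shadowing and that $h(f)=h(f,\epsilon)$ for some $\epsilon>0$. Then $e^{h(f)}$ is the spectral radius of a matrix of zeros and ones. In particular, it is an algebraic integer.
\end{corollary}

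\begin{proof}
By Lemma \ref{ModelsExist} and Theorem \ref{SmallModels} there is an $\epsilon/2$-model $L$ with $h(L)\le h(f)$. Orbit segments more than $\epsilon$ apart are not within $\epsilon/2$ of the same word, so $h(f,\epsilon)\le h(L)$. Thus $h(f)=h(P(G))$ for a presentation $(G,p)$ of $L$, and this is the logarithm of the spectral radius of the adjacency matrix of $G$.
\end{proof}

\section{Characterizing shadowing in compact metric spaces}\label{metric}

Suppose that $\sys{f}{X}$ has an $\epsilon$-model for every $\epsilon>0$. For $k\ge1$ let $\epsilon_k=2^{-k}$, and use Theorem \ref{SmallModels} to fix an $\epsilon_k$-model $L_k$, over an alphabet $A_k\subseteq X$, with $h(L_k)\le h$. We now join these models together without raising the entropy.

Let $B_m=A_1\times\dots\times A_m$ and $B_\infty=\prod_kA_k$. We regard a word or sequence $a$ over one of these alphabets as an array whose columns are its letters. Its $k$-th row is written $a^k$, and the array of its first $m$ rows is written $a|m$.

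Let $T_m$ be the sofic language of those words $a$ over $B_m$ for which $a^k$ is within $5\epsilon_k$ of a word of $L_k$ for all $k\le m$, and $d(a^k,a^{k+1})\le7\epsilon_k$ for all $k<m$. It has two properties that we need.
\begin{enumerate}
\item[(T1)] Every word of $T_m$ is $a|m$ for some $a\in T_{m+1}$.
\item[(T2)] If $a$ is a word over $B_m$ and there is one orbit segment $\xi$ with $d(a^k,\xi)\le4\epsilon_k$ for all $k\le m$, then $a\in T_m$.
\end{enumerate}
For (T1), the last row is within $6\epsilon_m$ of an orbit segment, and hence within $7\epsilon_m$ of a word of $L_{m+1}$, which we take as the new row. For (T2), $\xi$ is within $\epsilon_k$ of a word of $L_k$, and $4\epsilon_k+4\epsilon_{k+1}\le7\epsilon_k$.

The languages $T_m$ may have too much entropy. We first select enough arrays to describe every orbit.

\begin{lemma}\label{Codes}
There are sofic languages $C_m$ over $B_m$, with $h(C_m)\le h$, such that every $x\in X$ has a \emph{code}: an array $c\in B_\infty^\omega$ with $c|m\in\Sigma(C_m)$ and $d(c^m,o(x))\le3\epsilon_m$ for all $m$.
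\end{lemma}

\begin{proof}
We arrange that the last rows of the words of $C_m$ are exactly the words of $L_m$. Let $C_1=L_1$. Given $C_m$, let $J$ be the sofic language of words $a$ over $B_{m+1}$ with
\[a|m\in C_m,\qquad a^{m+1}\in L_{m+1},\qquad d(a^m,a^{m+1})\le\tfrac32\epsilon_m.\]
Every word of $L_{m+1}$ is within $\epsilon_{m+1}+\epsilon_m=\frac32\epsilon_m$ of a word of $L_m$, so it is the last row of a word of $J$. Lemma \ref{Selection} gives a sofic $C_{m+1}\subseteq J$ with the same last rows and with $h(C_{m+1})\le h(L_{m+1})\le h$.

Fix $x$. Let $Y_m$ be the compact set of those $c\in\Sigma(C_m)$ with $d(c^k,o(x))\le3\epsilon_k$ for all $k\le m$. Some $c\in\Sigma(C_m)$ has its last row within $\epsilon_m$ of $o(x)$, and then
\[d(c^k,o(x))\le\epsilon_m+\sum_{k\le j<m}\tfrac32\epsilon_j\le3\epsilon_k.\]
So $Y_m\ne\ns$. Deleting the last row maps $Y_{m+1}$ into $Y_m$, and any point of the inverse limit of the sets $Y_m$ is a code for $x$.
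\end{proof}

In order to lift pseudo-orbits we shall splice two codes together. To leave room for this, define the sofic languages
\[D_m=T_m\cap\big(B_m^{\le m}C_mC_m\big),\]
where $B_m^{\le m}$ is the set of words over $B_m$ of length at most $m$. Note that $h(D_m)\le h$.

\begin{lemma}\label{Tower}
There are sofic languages $\Lambda_m\subseteq T_m$ with $h(\Lambda_m)\le h$ such that
\begin{enumerate}
\item $\Lambda_m=\{a|m:a\in\Lambda_{m+1}\}$, and
\item if $a$ is a word over $B_m$ and $a|k\in D_k$ for all $k\le m$, then $a\in\Lambda_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_1=D_1$. Given $\Lambda_m$, let $J=\{a\in T_{m+1}:a|m\in\Lambda_m\}$. By (T1), deleting the last row maps $J$ onto $\Lambda_m$. By Lemma \ref{Selection} the same is true of some sofic $J'\subseteq J$ with $h(J')\le h(\Lambda_m)$. Put $\Lambda_{m+1}=J'\cup(J\cap D_{m+1})$.
\end{proof}

Fix an automaton for each $\Lambda_k$, with state set $Q_k$. A \emph{run} on a sequence $\seq{b_i}\in B_k^\omega$ is a sequence $\seq{q_i}$ in $Q_k$ with $q_i\cdot b_i=q_{i+1}$ for all $i$. A sequence which admits a run lies in $\Sigma(\Lambda_k)$. Each member of $\Sigma(\Lambda_k)$ has a unique run starting at the initial state, which we call its \emph{initial run}.

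Let $X_m$ be the set of tuples $(a,q^1,\dots,q^m)$, where $a\in B_m^\omega$ and $q^k$ is a run on $a|k$. Viewed as a set of sequences over $B_m\times Q_1\times\dots\times Q_m$, this is a 1-step shift of finite type. Map $X_{m+1}$ to $X_m$ by deleting the last row and the last run, and let $\sys{\sigma^*}{Z}$ be the inverse limit. A point of $Z$ is an array $a\in B_\infty^\omega$ together with a run on each $a|k$.

\begin{lemma}\label{Extension}
The bonding maps $X_{m+1}\to X_m$ are surjective, the formula $\phi(y)=\lim_ka^k_0$, where $a$ is the array of $y$, defines a factor map $\phi:Z\to X$, and $h(\sigma^*)=h(f)$.
\end{lemma}

\begin{proof}
The array of a point of $X_m$ lies in $\Sigma(\Lambda_m)$. By Lemma \ref{Tower}(1) we can add a row to obtain a member of $\Sigma(\Lambda_{m+1})$, and adding its initial run gives a preimage in $X_{m+1}$.

Let $a$ be the array of $y\in Z$. Since $\Lambda_m\subseteq T_m$ for all $m$, we have $d(a^k,a^{k+1})\le7\epsilon_k$. So the rows converge to a sequence $\xi$ in $X$, with $d(a^k,\xi)\le14\epsilon_k$. In particular $\phi$ is a uniform limit of locally constant functions, and is continuous. Each word $a^k_ia^k_{i+1}$ is within $6\epsilon_k$ of an orbit segment, so $f(\xi_i)=\xi_{i+1}$, and hence $\phi\circ\sigma^*=f\circ\phi$. If $c$ is a code for $x$, then $c|m\in\Sigma(\Lambda_m)$ for all $m$, by (T2) and Lemma \ref{Tower}(2). Together with its initial runs, $c$ gives a point of $\phi^{-1}(x)$. Thus $\phi$ is a factor map, and $h(\sigma^*)\ge h$.

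A word of $X_m$ is determined by a word of $\Lambda_m$ and the first state of each of its $m$ runs. So each $X_m$ has entropy at most $h$, and $h(\sigma^*)\le h$.
\end{proof}

\begin{theorem}\label{Factors}
For a map $f$ on a compact metric space $X$, the following are equivalent.
\begin{enumerate}
\item $\sys{f}{X}$ is a factor of a compact Hausdorff system with shadowing.
\item $\sys{f}{X}$ has an $\epsilon$-model for every $\epsilon>0$.
\item $\sys{f}{X}$ is a factor of the limit $\sys{\sigma^*}{Z}$ of an inverse sequence of shifts of finite type with surjective bonding maps, where $h(\sigma^*)=h(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{ModelsExist} shows that (1) implies (2), Lemma \ref{Extension} that (2) implies (3), and Theorem \ref{Known} that (3) implies (1).
\end{proof}

When $f$ itself has shadowing, the same factor map has the lifting property. Each term of a pseudo-orbit is lifted by overwriting a finite corner of its code with part of a code for the shadowing orbit.

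\begin{lemma}\label{Lifting}
If $f$ has shadowing, then $\phi$ lifts pseudo-orbits.
\end{lemma}

\begin{proof}
Fix a compatible metric on $Z$ and let $\eta>0$. Choose $n\ge2$ so that two points of $Z$ are less than $\eta$ apart whenever their projections to $X_n$ agree in the first $n-1$ symbols. Choose $\delta'\in(0,\epsilon_n)$ so that $\delta'$-pseudo-orbits are $\epsilon_n$-shadowed. Choose $\gamma>0$ so that $d(x,x')<\gamma$ implies $d(f^j(x),f^j(x'))<\delta'$ for $0\le j\le n$. Finally choose $\delta>0$ so that $\delta$-pseudo-orbits are $\gamma$-shadowed.

Let $\seq{x_i}$ be a $\delta$-pseudo-orbit, $\gamma$-shadowed by $z$. Let $c$ be a code for $z$, and let $\zeta\in X_n$ consist of $c|n$ and the initial runs on $c|1,\dots,c|n$. It is enough to find, for each $i$, a point $y_i\in\phi^{-1}(x_i)$ whose projection to $X_n$ begins with $\zeta_i\cdots\zeta_{i+n-1}$. Indeed, the projections of $\sigma^*(y_i)$ and $y_{i+1}$ then both begin with $\zeta_{i+1}\cdots\zeta_{i+n-1}$, so that $\seq{y_i}$ is an $\eta$-pseudo-orbit.

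Fix $i$ and a code $b$ for $x_i$. Define $a\in B_\infty^\omega$ by
\[a^k_j=\begin{cases}c^k_{i+j}&\text{if $k\le n$ and $j<n$,}\\ b^k_j&\text{otherwise.}\end{cases}\]
By the choice of $\gamma$, we have $d(a^k,o(x_i))\le4\epsilon_k$ for all $k$. The subwords of $a|m$ lie in $C_mC_m$ if $m\le n$, and in $B_m^{\le m}C_m$ if $m>n$. By (T2) and Lemma \ref{Tower}(2), $a|m\in\Sigma(\Lambda_m)$ for every $m$.

It remains to choose the runs. Let $e\in B_n^\omega$ consist of the first $i$ columns of $c|n$ followed by $a|n$. For $k\le n$, the row $e^k$ is within $3\epsilon_k$ of the sequence
\[z,\ f(z),\ \dots,\ f^{i+n-1}(z),\ f^n(x_i),\ f^{n+1}(x_i),\ \dots.\]
This is a $\delta'$-pseudo-orbit, so there is a point $z'$ with $d(e^k,o(z'))\le4\epsilon_k$ for all $k\le n$. For $m\le n$ the subwords of $e|m$ lie in $C_mC_m$, and so, as before, $e|m\in\Sigma(\Lambda_m)$.

Let $y_i$ have array $a$ and the following runs. For $m>n$, take the initial run on $a|m$. For $m\le n$, take the initial run on $e|m$ with its first $i$ terms deleted. Then $y_i\in Z$ and $\phi(y_i)=x_i$. The arrays $e$ and $c|n$ agree in their first $i+n$ columns and the automata are deterministic, so the projection of $y_i$ to $X_n$ begins with $\zeta_i\cdots\zeta_{i+n-1}$.
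\end{proof}

\begin{theorem}\label{Main}
Let $X$ be a compact metric space. A map $f:X\to X$ has shadowing if and only if there are an inverse sequence of shifts of finite type with surjective bonding maps, with limit $\sys{\sigma^*}{Z}$, and a factor map $\phi:Z\to X$ such that $h(\sigma^*)=h(f)$ and $\phi$ lifts pseudo-orbits.
\end{theorem}

\begin{proof}
If $f$ has shadowing, apply Lemmas \ref{ModelsExist}, \ref{Extension} and \ref{Lifting}. The converse follows from Theorem \ref{Known}.
\end{proof}

\section{Shadowing in non-metrizable systems}\label{nonmetric}

We now show that Theorem \ref{Main} fails for compact Hausdorff spaces, even if arbitrary directed systems are allowed and the conclusions about entropy and lifting are dropped. The obstruction is that there are only countably many finite graphs.

Let $\T=\mathbb R/\Z$, and let $\|w\|\le1/2$ be the distance from $w\in\T$ to $0$. On $\T^2$ we use the maximum over the two coordinates.

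\begin{lemma}\label{Countable}
There is a countable family $\mathcal R$ of subsets of $\T^2$ with the following property. Let $\sys{g}{Z}$ be a totally disconnected system with shadowing, let $U,W\subseteq Z$ be clopen, and let
\[K=\{z\in U:g^i(z)\in W\text{ for all }i\ge1\}.\]
If $\psi:Z\to\T^2$ is continuous and $\psi(g^i(z))=2^i\psi(z)$ for all $z\in K$ and $i\in\omega$, then $\psi(K)\in\mathcal R$.
\end{lemma}

\begin{proof}
Consider a graph with two distinguished sets of vertices $\mathcal V_0,\mathcal V_1$ and a labelling $p$ of its vertices by rational points of $\T^2$. Associate to it the set $R$ of those $v\in\T^2$ for which some infinite path $\seq{V_i}$ satisfies
\[V_0\in\mathcal V_0,\qquad V_i\in\mathcal V_1\quad(i\ge1),\qquad\|2^iv-p(V_i)\|\le\tfrac1{10}\quad(i\ge0).\]
Let $\mathcal R$ be the countable family of all such sets.

Given $U$, $W$ and $\psi$, choose a finite clopen partition $\mathcal U$ of $Z$ such that $U$ and $W$ are unions of cells and, on each cell, $\psi$ stays within $1/10$ of a chosen rational point. Take a clopen partition $\mathcal V$ which refines $\mathcal U$ and is a witness for it. Form the graph on $\mathcal V$ as in Lemma \ref{ModelsExist}, and label each vertex by the point chosen for the cell of $\mathcal U$ containing it. Let $\mathcal V_0$ and $\mathcal V_1$ consist of the vertices contained in $U$ and in $W$ respectively, and let $R$ be the associated set.

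The itineraries of points of $K$ show that $\psi(K)\subseteq R$. Conversely, let $v\in R$, with path $\seq{V_i}$. Points $z_i\in V_i\cap g^{-1}(V_{i+1})$ form a $\mathcal V$-pseudo-orbit, so there is $z$ such that $g^i(z)$ lies in the cell of $\mathcal U$ containing $V_i$ for every $i$. Then $z\in K$, and $\|2^i(v-\psi(z))\|\le1/5$ for all $i$. Since $\|2w\|=2\|w\|$ whenever $\|w\|\le1/4$, it follows that $v=\psi(z)$.
\end{proof}

We construct a system which forces uncountably many different sets $\psi(K)$. Fix $A\subseteq[0,1/10]$ of cardinality $\aleph_1$, regarded also as a subset of $\T$. Let $I=A\cup\{*\}$, where $*$ is an extra index, and write $r^+=\max\{r,0\}$.

\begin{dfn}\label{Omega}
Let $\Omega$ be the set of two-sided sequences $\seq{(t_i,u_i,r_i)}_{i\in\Z}$ in $\T^I\times\T\times[-1,4]$ which satisfy, for all $i\in\Z$,
\begin{align}
\|t_i(j)-2t_{i-1}(j)\|&\le r_i^+&&(j\in I),\tag{a}\\
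(r_i-1)^+\,\|t_i(\alpha)-u_i-\alpha\|&\le\|t_i(*)-\alpha\|&&(\alpha\in A).\tag{b}
\end{align}
Give $\Omega$ the product topology, and let $\sigma:\Omega\to\Omega$ be the shift homeomorphism.
\end{dfn}

Condition (a) is vacuous when $r_i\ge1/2$, and (b) is vacuous when $r_i\le1$.

\begin{lemma}\label{Basic}
The space $\Omega$ is compact, connected and Hausdorff, it has weight $\aleph_1$, and $\sigma$ is topologically mixing.
\end{lemma}

\begin{proof}
The space is closed in a product of $\aleph_1$ compact metric spaces. The subset on which every $r_i$ equals $1$ is a product of $\aleph_1$ circles, so it is connected and has weight $\aleph_1$. Moving all of the $r_i$ linearly to $1$ preserves (a) and (b), and so joins any point to this subset by a path in $\Omega$.

Given $x,x'\in\Omega$ and $n\in\Z$, take the terms of $x$ at indices $i<n$ and those of $x'$ at indices $i\ge n$, and reset $r_n$ to $1$. The resulting sequence lies in $\Omega$. Applying this to $x$ and $\sigma^{-k}(x')$, for all large $k$, shows that $\sigma$ is mixing.
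\end{proof}

To prove shadowing we need to know that finitely many instances of (b) can be restored after a small change in $t$.

\begin{lemma}\label{Repair}
Let $F\subseteq I$ be finite with $*\in F$, and let $\epsilon>0$. There is $\kappa\in(0,\epsilon]$ with the following property. Suppose that $(t,u,r)\in\T^I\times\T\times[-1,4]$ satisfies \textup{(b)}, and that $t'\in\T^F$ has $\|t'(j)-t(j)\|\le\kappa$ for all $j\in F$. Then there are $u'\in\T$ and $r'\in[-1,4]$, within $\epsilon$ of $u$ and $r$, such that $\min\{r',1\}=\min\{r,1\}$ and $(t',u',r')$ satisfies \textup{(b)} for all $\alpha\in F\cap A$.
\end{lemma}

\begin{proof}
Choose $\theta>0$ so that distinct points of $F\cap A$ are at least $2\theta$ apart. Choose $\kappa>0$ so small that $\kappa'=\kappa+\kappa/\epsilon$ satisfies $\kappa'\le\epsilon$ and $4\kappa+3\kappa'\le\epsilon\theta/3$.

If $r\le1+\epsilon$, take $u'=u$ and $r'=\min\{r,1\}$. Otherwise let $s=r-1\in(\epsilon,3]$ and $r'=r-\epsilon$. At most one $\alpha\in F\cap A$ has $\|t(*)-\alpha\|<\theta$. If there is none, let $u'=u$. If there is one, then (b) gives
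\[\|t'(\alpha)-u-\alpha\|\le\frac{\|t(*)-\alpha\|}{s}+\kappa\le\frac{\|t'(*)-\alpha\|}{s}+\kappa'.\]
Moving $u$ a distance at most $\kappa'$ towards $t'(\alpha)-\alpha$, we obtain $u'$ with $s\|t'(\alpha)-u'-\alpha\|\le\|t'(*)-\alpha\|$, which suffices for this $\alpha$.

Every other $\alpha\in F\cap A$ has $\Delta=\|t(*)-\alpha\|\ge\theta$, and so
\begin{align*}
(s-\epsilon)\|t'(\alpha)-u'-\alpha\|&\le(1-\epsilon/s)\Delta+3(\kappa+\kappa')\\
&\le\Delta-\epsilon\theta/3+3(\kappa+\kappa')\le\Delta-\kappa\le\|t'(*)-\alpha\|.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{OmegaShadowing}
The system $\sys{\sigma}{\Omega}$ has shadowing.
\end{lemma}

\begin{proof}
For finite $F\subseteq I$ containing $*$, let $d_F$ be the pseudometric on triples $(t,u,r)$ given by the greatest of the distances in the coordinates $u$, $r$ and $t(j)$, $j\in F$. For $N\ge1$ and $x,x'\in\Omega$, let $d_{F,N}(x,x')=\max_{|i|\le N}d_F(x_i,x'_i)$. These pseudometrics generate the uniformity of $\Omega$. By the Lebesgue covering lemma it is enough to find, for given $F$, $N$ and $\epsilon>0$, some $\delta>0$ such that every sequence $\seq{x^k}_{k\in\omega}$ in $\Omega$ with $d_{F,N}(\sigma(x^k),x^{k+1})\le\delta$ for all $k$ admits $z\in\Omega$ with $d_{F,N}(\sigma^k(z),x^k)\le2\epsilon$ for all $k$.

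Take $\kappa$ from Lemma \ref{Repair}, let $\delta=\min\{\kappa/2,\epsilon/N\}$, and let $\seq{x^k}$ be such a sequence. Define $e_k=(t_k,u_k,r_k)$ to be $x^k_0$ for $k\ge0$ and $x^0_k$ for $k<0$. The triangle inequality gives
\[d_F(x^k_i,e_{k+i})\le|i|\delta\le\epsilon\qquad(k\ge0,\ |i|\le N).\]
Each $e_k$ satisfies (b). By the case $i=-1$ of this estimate, $\seq{e_k}$ satisfies (a) for $j\in F$ up to an error of $2\delta$. So for $j\in F$ and $k\in\Z$ there are real numbers $\eta_k(j)$ with $|\eta_k(j)|\le2\delta$ and
\[\|t_k(j)-2t_{k-1}(j)-\eta_k(j)\|\le r_k^+.\]
For $j\in F$ put $t'_k(j)=t_k(j)+\sum_{l\ge1}2^{-l}\eta_{k+l}(j)$. Then $\|t'_k(j)-t_k(j)\|\le\kappa$ and
\[t'_k(j)-2t'_{k-1}(j)=t_k(j)-2t_{k-1}(j)-\eta_k(j).\]
Apply Lemma \ref{Repair} at each $k$ to obtain $u'_k$ and $r'_k$. Since (a) depends on $r_k$ only through $\min\{r_k,1\}$, the triples $(t'_k,u'_k,r'_k)$ satisfy both (a) and (b) for all indices in $F$.

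For each $\beta\in A\setminus F$, choose a two-sided sequence $\seq{t'_k(\beta)}$ with
\[t'_k(\beta)=\begin{cases}2t'_{k-1}(\beta)&\text{if }r'_k\le1,\\ u'_k+\beta&\text{if }r'_k>1.\end{cases}\]
One exists by compactness, because for any $n$ the equations with $k\ge-n$ can be solved recursively. At each $k$, one of (a) and (b) has left side zero for the index $\beta$ and the other is vacuous. Hence $z=\seq{(t'_k,u'_k,r'_k)}$ lies in $\Omega$. Since $d_F(z_k,e_k)\le\epsilon$ for all $k$, the point $z$ is as required.
\end{proof}

\begin{theorem}\label{Example}
There is a topologically mixing homeomorphism with shadowing, on a compact connected Hausdorff space of weight $\aleph_1$, which is not a factor of any totally disconnected compact Hausdorff system with shadowing. In particular, it is not a factor of the limit of any Mittag-Leffler inverse system of shifts of finite type.
\end{theorem}

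\begin{proof}
By Lemmas \ref{Basic} and \ref{OmegaShadowing} and Theorem \ref{Known}, it remains to rule out a factor map $\pi:\sys{g}{Z}\to\sys{\sigma}{\Omega}$ with $Z$ totally disconnected and $g$ having shadowing. Suppose that there is one, and write $(t_z,u_z,r_z)$ for the term of $\pi(z)$ with index $0$. Choose clopen sets $U,W\subseteq Z$ with
\begin{gather*}
\{z:r_z=4,\ u_z=0\}\subseteq U\subseteq\{z:r_z>3,\ \|u_z\|<\tfrac1{10}\},\\
\{z:r_z=-1\}\subseteq W\subseteq\{z:r_z<0\},
\end{gather*}
and let $K$ be the compact set defined from them in Lemma \ref{Countable}. For $z\in K$ we regard $u_z$ as a real number in $(-\frac1{10},\frac1{10})$. For such $z$, condition (a) gives $t_{g^i(z)}=2^it_z$ for all $i\in\omega$, and condition (b) gives
\begin{equation}\label{Cone}
\|t_z(\alpha)-u_z-\alpha\|\le\tfrac12\|t_z(*)-\alpha\|\qquad(\alpha\in A).
\end{equation}
Lemma \ref{Countable} thus applies to each of the maps $\psi_\alpha(z)=(t_z(*),t_z(\alpha))$. As $A$ is uncountable, there are $\beta<\alpha$ in $A$ with $\psi_\alpha(K)=\psi_\beta(K)$.

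The compact set $K'=\{z\in K:t_z(*)=\beta\}$ is nonempty. To see this, define $t\in\T^I$ by $t(*)=\beta$ and $t(\gamma)=\gamma$ for $\gamma\in A$. The sequence with terms $(0,0,1)$ for $i<0$, $(t,0,4)$ for $i=0$ and $(2^it,0,-1)$ for $i>0$ lies in $\Omega$, and each of its preimages lies in $K'$.

Choose $z\in K'$ with $u_z$ as large as possible, and then $w\in K$ with $\psi_\beta(w)=\psi_\alpha(z)$. Thus $w\in K'$ and $t_w(\beta)=t_z(\alpha)$. Applying \eqref{Cone} to $w$ and $\beta$ gives $t_w(\beta)=u_w+\beta$. Applying it to $z$ and $\alpha$ then gives
\[\|u_w-u_z-(\alpha-\beta)\|\le\tfrac12(\alpha-\beta).\]
The real number inside the norm has absolute value less than $1/2$, so the same bound holds for its absolute value. Hence $u_w\ge u_z+\frac12(\alpha-\beta)>u_z$, contrary to the choice of $z$.
\end{proof}

The example also shows that the bound of three steps in \cite{peng} is attained. We use two results of Lindenstrauss and Weiss \cite{LW}: a homeomorphism of a compact metric space with finite entropy has mean dimension zero, and the shift on $[0,1]^\Z$ has mean dimension one.

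\begin{corollary}
The system $\sys{\sigma}{\Omega}$ cannot be obtained from shifts of finite type in two steps, each of which is a Mittag-Leffler inverse limit or a passage to a factor.
\end{corollary}

\begin{proof}
By Theorem \ref{Example}, the second step cannot be a passage to a factor. So suppose that $\Omega$ is an inverse limit of systems each of which is totally disconnected or a factor of a shift of finite type. As $\Omega$ is connected, its image in each term is metrizable and has finite entropy.

Let $Y\subseteq\Omega$ be the subsystem given by $t_i=0$, $r_i=1$ and $u_i\in[0,1/2]$ for all $i$. Every finite open cover of $Y$ is then refined by the pullback of an open cover of a metrizable factor of $Y$ with finite entropy. Passing to its natural extension, we may take this factor to be invertible. It follows from the definition of mean dimension that $Y$ has mean dimension zero. But $Y$ is conjugate to the shift on $[0,1]^\Z$.
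\end{proof}

Two refinements of Theorem \ref{Factors} are not settled here. We do not know whether the extension can be made principal, that is, made to preserve the entropy of every invariant measure. Nor do we know whether it can be made transitive when $f$ is transitive and has shadowing.

\end{document}
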